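\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\law}{\xrightarrow[n\to\infty]{\mathrm{law}}}

\title{Sparse Bernoulli matrices:\\ a short proof that the characteristic polynomial converges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coste proved that, for an $n\times n$ matrix $A_n$ with independent $\mathrm{Bernoulli}(d/n)$ entries, $\det(I-zA_n)$ converges in law on the disk $|z|<d^{-1/2}$ to the power series $\prod_{\ell\geqslant1}(1-z^\ell)^{Y_\ell}$, whose exponents are independent Poisson variables. We give a self-contained proof, for every $d>0$, which uses neither traces, nor the method of moments, nor covariances of minors. To bound the coefficients, we replace the entries by Gaussian ones and rotate the mean into a single entry; this makes the terms of each coefficient orthogonal. To identify the limit, we need just one lower bound, supplied by Harris's inequality. The same two estimates give Coste's Gaussian limit when $d\to\infty$ with $d=n^{o(1)}$.
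\end{abstract}

\section{Introduction}

Let $G$ be the random digraph on $[n]=\{1,\dots,n\}$ in which each of the $n^2$ possible edges, loops included, is present independently with probability $p=d/n$, and let $A_n$ be its adjacency matrix. The nonzero eigenvalues of $A_n$ are the inverses of the roots of
\[
q_n(z)=\det(I-zA_n),
\]
so the behaviour of $q_n$ in the disk $D(0,d^{-1/2})$ governs the eigenvalues of modulus larger than $\sqrt d$. The main theorem of Coste \cite{Cos} is that $q_n$ converges in law on this disk to an explicit random analytic function. For $d>1$ it implies that, with high probability, one eigenvalue is near $d$ and the others have modulus at most $\sqrt d+o(1)$. This had first been obtained by the high-trace method in \cite{BCN}, and it is now known to be sharp \cite{CZ}.

The theorem requires a bound on the coefficients of $q_n$, uniform in $n$, and the joint limit of finitely many of them. In \cite{Cos} each of these is a substantial computation. The purpose of this paper is to replace each computation by an observation.

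The bound is delicate because the entries are not centered, so that the terms of the determinant are correlated. But the second moment of a coefficient depends only on the mean and the variance of the entries. We may therefore take them Gaussian, and in a suitable orthonormal basis all of them but one are then centered. The correlations disappear.

As for the limit, if the short cycles of $G$ are disjoint, then $q_n$ agrees to high order with a product having one factor $1-z^\ell$ for each cycle of length $\ell$. We show that every such configuration has asymptotically \emph{at least} its Poisson probability. The Poisson probabilities add up to one, so no upper bound is needed, and the other configurations never have to be examined.

\section{Results for fixed $d$}

\subsection{Convergence of the polynomials}

\begin{definition}\label{def:F}
Given $d>0$, take independent variables $Y_\ell\sim\mathrm{Poisson}(d^\ell/\ell)$, $\ell\geqslant1$, and put $X_k=\sum_{\ell|k}\ell Y_\ell$. We denote by $F$ the formal power series
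\begin{equation}\label{eq:F}
F(z)=\prod_{\ell\geqslant1}(1-z^\ell)^{Y_\ell}=\exp\Big(-\sum_{k\geqslant1}X_k\frac{z^k}{k}\Big).
\end{equation}
\end{definition}

The coefficient of $z^k$ involves only the first $k$ factors, and the second equality is the expansion of $\log(1-z^\ell)$. We write $\HH_R$ for the space of analytic functions on $D(0,R)$ with the topology of locally uniform convergence.

\begin{theorem}[weak convergence; {\cite[Theorem 2.3]{Cos}}]\label{thm:main}
For every $d>0$, the series $F$ almost surely belongs to $\HH_{d^{-1/2}}$, and
\[
q_n\law F\qquad\text{in }\HH_{d^{-1/2}}.
\]
\end{theorem}

\subsection{Two estimates on the coefficients}

Both estimates hold whenever $0<d<n$. Let $c_k(B)$ be the coefficient of $z^k$ in $\det(I-zB)$, and let $(n)_k=n(n-1)\cdots(n-k+1)$, with $(n)_0=1$.

\begin{prop}[second moments]\label{prop:L2}
Put $v=p(1-p)$. For every $k\geqslant1$,
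\begin{equation}\label{eq:L2}
\E[c_k(A_n)^2]=(n)_k\,v^k+d^2\,(n-1)_{k-1}\,v^{k-1}\leqslant(1+d)\,d^k.
\end{equation}
\end{prop}

Let $T_Kg$ be the polynomial formed by the terms of degree at most $K$ of a power series $g$.

\begin{prop}[first coefficients]\label{prop:TV}
Fix $K\geqslant1$ and put $S=\sum_{\ell\leqslant K}\ell Y_\ell$. For integers $s\geqslant0$, set
\[
\delta_n(s)=p\sum_{\ell\leqslant K}(d+s)^\ell,\qquad w_n(s)=\frac{(n)_s}{n^s}\exp\Big(-\frac{2\delta_n(s)}{1-p}\Big)\in[0,1].
\]
Then the total variation distance between the laws of $T_Kq_n$ and $T_KF$ is at most $1-\E[w_n(S)]$.
\end{prop}

For Theorem \ref{thm:main}, all that matters is that $w_n(s)\to1$ for each $s$.

\section{Results when $d$ grows}

Since the two propositions are not asymptotic, they also give the other limit theorem of \cite{Cos}, with no further combinatorics.

\begin{theorem}[{\cite[Theorem 3.2]{Cos}}]\label{thm:grow}
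Suppose that $d=d_n\to\infty$ and $d_n=n^{o(1)}$, and let $N_1,N_2,\dots$ be independent standard real Gaussian variables. Then, in $\HH_1$,
\[
\frac{1}{\sqrt{d_n}}\,q_n\Big(\frac{z}{\sqrt{d_n}}\Big)\law H(z):=-z\sqrt{1-z^2}\,\exp\Big(\sum_{k\geqslant1}N_k\frac{z^k}{\sqrt k}\Big).
\]
\end{theorem}

\subsection*{Plan of the paper}
Section \ref{sec:related} compares the argument with earlier ones. Section \ref{sec:facts} recalls three standard facts, with their proofs. Section \ref{sec:proof} proves the two propositions and Theorem \ref{thm:main}. Theorem \ref{thm:grow} is deduced in Section \ref{sec:grow}.

\section{Related work and comments}\label{sec:related}

\paragraph{The general scheme.}
Combining a second moment bound with the convergence of finitely many coefficients is the method of Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}, which draws on Basak and Zeitouni \cite{BZ}. We keep this scheme, as does \cite{Cos}; Lemma \ref{lem:trunc} below is a variant of \cite[Lemma 3.2]{BCG}. The orthogonality of the terms of a determinant with centered entries is also used in \cite{BZ,BCG}.

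\paragraph{Earlier proofs.}
In \cite[Section 6]{Cos}, the second moment is found by computing the mixed moments of pairs of principal minors, in four cases, through signed sums over permutations and auxiliary determinants. Proposition \ref{prop:L2} replaces this by a sum of squares. In \cite[Section 9]{Cos}, the limit is found by classifying closed walks, reducing traces to cycle counts, and computing all the joint factorial moments of these counts; Newton's identities then lead back to the coefficients. Proposition \ref{prop:TV} replaces this whole chain. The convergence of traces \cite[Theorem 2.2]{Cos} now follows from it, by taking formal logarithms.

Among later works, Coste, Lambert and Zhu \cite{CLZ} treat sums of permutation matrices. They use exchangeability to discard most pairs of minors, a shortcut which also applies to $A_n$, but the remaining pairs and the traces must still be computed. Han \cite{Han} adds finite-rank perturbations to $A_n$, and also identifies the limit through traces. Hachem and Louvaris \cite{HL} treat centered matrices with a variance profile.

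\paragraph{Origin of the ingredients.}
Each tool used here is classical. The expansion of a determinant over disjoint cycles can be found in Harary \cite{Hry}. Second moments of random determinants were expressed through the first two moments of the entries in the 1950s \cite{For,NRR}. Rotating a rank-one perturbation of a Gaussian matrix into a corner is a common step; see for instance \cite[Section 3]{DFT}. The Poisson limit for short cycles in random graphs, and the use of Harris's inequality to bound from below the probability that subgraphs are absent, are textbook material \cite[Chapters 2 and 3]{JLR}. That a one-sided bound on probabilities suffices is the idea of Scheff\'e's lemma. Our contribution is the way these tools are combined to prove Theorem \ref{thm:main}, which we have not seen elsewhere.

\paragraph{Two details of comparison.}
Our numbering refers to the arXiv version of \cite{Cos}. Its display (2.4), which defines $F$, carries a superfluous sign $(-1)^k$; the intended function is \eqref{eq:F}, as in the abstract and Theorem 2.7 there. Also, \eqref{eq:L2} corrects the expression in \cite[Proposition 6.2]{Cos}, as one can check for $k=n=2$, where the value is $2p^2-2p^4$. The discrepancy does not affect the exponential growth rate, which is all that is used there.

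\section{Three standard facts}\label{sec:facts}

\paragraph{Determinants and cycles.}
We identify a digraph on $[n]$ with its set of edges. A \emph{cycle} of length $\ell\geqslant1$ is a set $\{(i_1,i_2),\dots,(i_\ell,i_1)\}$ with $i_1,\dots,i_\ell$ distinct. A \emph{packing} $\Gamma$ is a union, possibly empty, of vertex-disjoint cycles. It has $|\Gamma|$ edges and as many vertices, and we write $\kappa(\Gamma)$ for its number of cycles. A packing of size $k$ is a permutation of a $k$-element subset of $[n]$, with signature $(-1)^{k-\kappa(\Gamma)}$. Hence there are $(n)_k$ of them, and for any $n\times n$ matrix $B$ the Leibniz formula reads
\begin{equation}\label{eq:leibniz}
\det(I-zB)=\sum_{\Gamma}(-1)^{\kappa(\Gamma)}z^{|\Gamma|}B_\Gamma,\qquad B_\Gamma=\prod_{(i,j)\in\Gamma}B_{ij}.
\end{equation}

\paragraph{Harris's inequality \cite{Har}.}
If the events $D_1,\dots,D_r$ are decreasing, meaning that they are preserved when edges are deleted from $G$, then
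\begin{equation}\label{eq:harris}
\PP(D_1\cap\dots\cap D_r)\geqslant\PP(D_1)\cdots\PP(D_r).
\end{equation}
Indeed, two decreasing functions $f,g$ of one Bernoulli variable have covariance $p(1-p)(f(1)-f(0))(g(1)-g(0))\geqslant0$. Averaging over the edges one at a time gives $\E[fg]\geqslant\E[f]\,\E[g]$ for decreasing functions of $G$, and \eqref{eq:harris} follows by induction on $r$.

\paragraph{Random power series.}
The last fact allows us to discard the tail of a series.

\begin{lemma}\label{lem:trunc}
Let $g_n=\sum_k a_{n,k}z^k$ be random polynomials and $g=\sum_k a_kz^k$ a random formal series. Suppose that $T_Kg_n\to T_Kg$ in law for every $K$, and that $\E|a_{n,k}|\leqslant MR^{-k}$ for all $n$ and all $k\geqslant1$, with constants $M,R>0$. Then $g\in\HH_R$ almost surely, and $g_n\to g$ in law in $\HH_R$.
\end{lemma}

\begin{proof}
By Fatou's lemma, $\E|a_k|\leqslant MR^{-k}$ as well. Take $0<r_j\uparrow R$. Each sum $\sum_{k\geqslant1}|a_k|r_j^k$ has finite mean, so $g\in\HH_R$ almost surely. The metric $\rho(f,h)=\sum_{j\geqslant1}2^{-j}\min(1,\sup_{|z|\leqslant r_j}|f-h|)$ defines the topology of $\HH_R$, and both $\E\rho(g_n,T_Kg_n)$ and $\E\rho(g,T_Kg)$ are at most
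\[
\varepsilon_K=\sum_{j\geqslant1}2^{-j}\min\Big(1,\;M\sum_{k>K}(r_j/R)^k\Big).
\]
Thus $\limsup_n|\E\varphi(g_n)-\E\varphi(g)|\leqslant2\varepsilon_K$ for every bounded $1$-Lipschitz function $\varphi$, and $\varepsilon_K\to0$ as $K\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Proof of Proposition \ref{prop:L2}: rotating the mean}

By \eqref{eq:leibniz}, the polynomial $c_k(B)^2$ has degree at most two in each entry of $B$. When the entries are independent, its expectation therefore depends only on their means and variances. So we may replace $A_n$ by $W+p\one\one^\top$, where $W$ has independent $\mathcal N(0,v)$ entries and $\one$ is the all-ones vector.

Let $O$ be an orthogonal matrix with $O\one=\sqrt n\,e_1$. Conjugation by $O$ preserves $c_k$, and $OWO^\top$ has the same law as $W$. Hence
\[
\E[c_k(A_n)^2]=\E[c_k(B)^2],\qquad\text{where }B=W+d\,e_1e_1^\top.
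\]
The entries of $B$ are independent, and all but $B_{11}$ are centered.

If $\Gamma\neq\Gamma'$ are packings of the same size, their symmetric difference contains at least two edges, and so an edge other than $(1,1)$. The corresponding centered entry occurs exactly once in $B_\Gamma B_{\Gamma'}$, whence $\E[B_\Gamma B_{\Gamma'}]=0$. By \eqref{eq:leibniz},
\[
\E[c_k(B)^2]=\sum_{|\Gamma|=k}\E[B_\Gamma^2]=\sum_{|\Gamma|=k}\big(v^k+d^2v^{k-1}\one_{\{(1,1)\in\Gamma\}}\big).
\]
There are $(n)_k$ packings of size $k$, and $(n-1)_{k-1}$ of them contain the loop $(1,1)$. This is the equality in \eqref{eq:L2}, and the inequality follows from $nv\leqslant d$. \qed

\subsection{Proof of Proposition \ref{prop:TV}: a lower bound is enough}

Call a cycle \emph{short} if its length is at most $K$. For $m=(m_1,\dots,m_K)\in\mathbb Z_{\geqslant0}^K$, let $\mathcal E_m$ be the event that the short cycles of $G$ are pairwise vertex-disjoint and that exactly $m_\ell$ of them have length $\ell$, for each $\ell\leqslant K$. On $\mathcal E_m$, every set of short cycles of $G$ forms a packing, and every packing in $G$ of size at most $K$ arises in this way. So \eqref{eq:leibniz} gives
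\begin{equation}\label{eq:factor}
T_Kq_n=Q_m:=T_K\prod_{\ell\leqslant K}(1-z^\ell)^{m_\ell}\qquad\text{on }\mathcal E_m.
\end{equation}
Likewise $T_KF=Q_m$ on the event $(Y_1,\dots,Y_K)=m$, whose probability is
\[
\pi(m)=\frac{\mathrm e^{-\Lambda}\,d^{\,s}}{\prod_{\ell\leqslant K}\ell^{m_\ell}m_\ell!},\qquad\text{where }\Lambda=\sum_{\ell\leqslant K}\frac{d^\ell}{\ell},\quad s=s(m)=\sum_{\ell\leqslant K}\ell m_\ell.
\]
It suffices to prove that
\begin{equation}\label{eq:lower}
\PP(\mathcal E_m)\geqslant\pi(m)\,w_n(s).
\end{equation}
Indeed, the events $\mathcal E_m$ are disjoint, so for every set $\mathcal Q$ of polynomials \eqref{eq:factor} and \eqref{eq:lower} yield
\[
\PP(T_Kq_n\in\mathcal Q)\geqslant\sum_{m:\,Q_m\in\mathcal Q}\pi(m)\,w_n(s(m))\geqslant\PP(T_KF\in\mathcal Q)-\E[1-w_n(S)],
\]
and the complement of $\mathcal Q$ gives the bound in the other direction.

\begin{proof}[Proof of \eqref{eq:lower}]
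There are $(n)_s/\prod_\ell\ell^{m_\ell}m_\ell!$ packings $\Gamma$ made of $m_\ell$ cycles of each length $\ell\leqslant K$. The event $\mathcal E_m$ is the disjoint union, over these $\Gamma$, of the events
\[
\mathcal E_\Gamma=\{\Gamma\subset G\}\cap\bigcap_C\{C\setminus\Gamma\not\subset G\},
\]
where $C$ ranges over the short cycles on $[n]$ that are not contained in $\Gamma$. The events indexed by $C$ are decreasing and involve only edges outside $\Gamma$. By \eqref{eq:harris}, and since $1-x\geqslant\mathrm e^{-x/(1-p)}$ for $0\leqslant x\leqslant p$,
\[
\PP(\mathcal E_\Gamma)\geqslant p^s\prod_C\big(1-p^{|C\setminus\Gamma|}\big)\geqslant p^s\exp\Big(-\frac1{1-p}\sum_Cp^{|C\setminus\Gamma|}\Big).
\]

The cycles sharing no vertex with $\Gamma$ contribute at most $\sum_{\ell\leqslant K}(n^\ell/\ell)p^\ell=\Lambda$ to the last sum. Now let $C$ share a vertex with $\Gamma$ and have $j$ vertices outside it. Some edge of $C\setminus\Gamma$ starts at a vertex of $\Gamma$, since otherwise, following $C$ from a common vertex, we would find $C\subset\Gamma$. Counting also the edges that start at the $j$ outside vertices, we get $|C\setminus\Gamma|\geqslant j+1$. These cycles therefore contribute at most
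\[
\sum_{\ell\leqslant K}\sum_{j=0}^{\ell}\binom{\ell}{j}n^js^{\ell-j}p^{j+1}=\delta_n(s).
\]
As $p\Lambda\leqslant\delta_n(s)$, we obtain
\[
\PP(\mathcal E_\Gamma)\geqslant p^s\exp\Big(-\frac{\Lambda+\delta_n(s)}{1-p}\Big)\geqslant\frac{d^{\,s}}{n^s}\,\mathrm e^{-\Lambda}\exp\Big(-\frac{2\delta_n(s)}{1-p}\Big).
\]
Summing over $\Gamma$ gives \eqref{eq:lower}.
\end{proof}

\subsection{Conclusion}

Fix $d>0$ and take $n>d$. For fixed $K$ and $s$ we have $w_n(s)\to1$, so $\E[w_n(S)]\to1$ by dominated convergence. By Proposition \ref{prop:TV}, $T_Kq_n\to T_KF$ in law for every $K$. By Proposition \ref{prop:L2}, $\E|c_k(A_n)|\leqslant\sqrt{1+d}\;d^{k/2}$. Lemma \ref{lem:trunc} with $R=d^{-1/2}$ gives Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:grow}}\label{sec:grow}

Here $d=d_n$, so the laws of $F$ and of the $Y_\ell$ depend on $n$. For a series $g$, write $\hat g(z)=d^{-1/2}g(z/\sqrt d)$. By Proposition \ref{prop:L2}, the coefficients of $\hat q_n$ have second moments at most $(1+d)/d$, which is bounded. By Lemma \ref{lem:trunc} with $R=1$, it remains to show that $T_K\hat q_n\to T_KH$ in law for each $K$.

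Since $\E[S]=\sum_{\ell\leqslant K}d^\ell=n^{o(1)}$, we have $S\leqslant n^{1/(3K)}$ with probability tending to one. Uniformly in $s\leqslant n^{1/(3K)}$,
\[
(n)_s/n^s\geqslant1-s^2/n\geqslant1-n^{-1/3}\qquad\text{and}\qquad\delta_n(s)\leqslant n^{-2/3+o(1)}.
\]
Hence $\E[w_n(S)]\to1$, and Proposition \ref{prop:TV} allows us to replace $T_K\hat q_n$ by $T_K\hat F$. By \eqref{eq:F}, as formal series,
\[
\hat F(z)=(d^{-1/2}-z)\exp\Big(\sum_{k\geqslant1}\xi_k\frac{z^k}{k}\Big),\qquad
\xi_k=\frac{d^k-kY_k}{d^{k/2}}-\sum_{\ell|k,\ \ell<k}\frac{\ell Y_\ell}{d^{k/2}}.
\]
The variables $(d^k-kY_k)/d^{k/2}$ are independent, and they converge in law to $\sqrt k\,N_k$ by the central limit theorem for Poisson variables. Since $\ell Y_\ell/d^\ell\to1$ in probability and a proper divisor of $k$ is at most $k/2$, the sum over $\ell$ tends in probability to $1$ for even $k$ and to $0$ for odd $k$. The coefficients of $T_K\hat F$ are fixed polynomials in $d^{-1/2},\xi_1,\dots,\xi_K$, so
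\[
T_K\hat F\law T_K\Big[-z\exp\Big(\sum_{k\geqslant1}N_k\frac{z^k}{\sqrt k}-\sum_{j\geqslant1}\frac{z^{2j}}{2j}\Big)\Big]=T_KH.
\]
This proves Theorem \ref{thm:grow}. \qed

\end{document}
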